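\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HP}{\mathbb H}
\newcommand{\PR}{\mathbb P}
\newcommand{\bast}{{}^{\ast}}
\newcommand{\bdiam}{{}^{\diamond}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\GL}{\mathrm{GL}_2(\Z)}
\newcommand{\jqt}{j^{\rm qt}}
\newcommand{\jbest}{j^{\rm qt}_{\sf best}}
\DeclareMathOperator{\std}{std}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title{Modular Invariant of Quantum Tori via Thin Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casta\~no Bernard and Gendron showed that the classical modular invariant and
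the multivalued quantum modular invariant $\jqt$ are subquotients of one
continuous map of ultrasolenoids. We give a short proof, based on a single
estimate: summed over lattice points in a strip of width $\eps$, the Eisenstein
quotient is independent of the modulus up to $O(\eps)$. The same estimate gives
the modularity of $\jqt$ and their weighted Rogers--Ramanujan formula for the
golden mean $\varphi$. We also confirm their experimental identification of the
infimum and supremum of $\jqt(\varphi)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hilbert class field of an imaginary quadratic field is generated by a value
of the classical modular invariant $j^{\rm cl}$. For real quadratic fields,
Manin \cite{Ma} proposed to seek a parallel theory in the quantum tori
$\R/\langle 1,\theta\rangle$. A candidate for their modular invariant was
introduced by Casta\~no Bernard and Gendron \cite{CG}. It is a set
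$\jqt(\theta)\subset\R\cup\{\infty\}$ built from the integers $n$ for which
$n\theta$ is nearly integral. Their results come in two parts.
\begin{enumerate}
\item[A.] The set $\jqt(\theta)$ is ${\rm PGL}_2(\Z)$-invariant. At the golden
mean, the best approximations single out one finite value, given by an explicit
formula.
\item[B.] There is a continuous, single valued \emph{universal} invariant
$\bdiam j$ on an ultrasolenoid, from which $j^{\rm cl}$ and $\jqt$ are both
obtained by restricting and taking standard parts.
\end{enumerate}
Our aim is a short proof of their main theorem B, on their own spaces and using
none of their results. It appears below as Theorem \ref{main}. Part A is
reproved along the way.

The idea is as follows. On the strip $|n\theta-m|<\eps$, every linear form in
$(m,n)$ that is nonzero at $(\theta,1)$ is a constant multiple of $n$, up to a
relative error $O(\eps)$. The Eisenstein quotient has degree zero, so the
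constant cancels. This is Lemma \ref{strip}, and we apply it to three forms:
\[
\begin{array}{ll}
cm+dn & \text{gives the modularity of }\jqt,\\
m-n\varphi' & \text{gives the value at the golden mean},\\
m\mu+n & \text{recovers $\jqt$ from the universal invariant}.
\end{array}
\]

In \S\ref{real} we prove the estimate and deduce modularity. The golden mean is
treated in \S\ref{golden}, which is not used afterwards. In \S\ref{ultra} we
recall the definition of the ultrasolenoids, and in \S\ref{univ} we prove B.
The proof needs neither the extended reals, nor the uniformization of Kronecker
foliations, nor the algebra of Eisenstein ultratransversals and its real locus,
nor the shifted infinitesimals of \cite[\S\S5--9]{CG}. It recovers $\jqt$ over
every modulus $\mu$, where \cite{CG} treats $\mu=i$.

Several ingredients are due to others. The definitions of the invariants and of
the ultrasolenoids come from \cite{CG}, as does the use of a cofinal family to
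select an ultrafilter. Lemma \ref{strip} is a uniform version of three separate
comparisons made in \cite[\S\S1, 2, 9]{CG}. The sets $\Omega_\eps$ of
\S\ref{golden}, and the description of $\jqt$ at a fundamental unit by means of
them, are due to R.~Pink; see \cite[Introduction and \S5]{GLL}. Lemma
\ref{digits} is the base $\varphi$ counterpart of \cite[Lemma 1]{CG}, and
belongs to the known theory of such expansions \cite{FS}, \cite{BFGK},
\cite{GZ}. We include its proof.

\section{Thin Strips and the Quantum Modular Invariant}\label{real}

Let $\PR=\C\cup\{\infty\}$, with the chordal metric. Whenever a quantity is
denoted by $J$, the same symbol with $j$ in place of $J$ denotes $12^3/(1-J)$.
The passage $J\mapsto j$ is a homeomorphism of the compact space $\PR$.

For a set $P$ of positive reals put
\[
\zeta_P(s)=\sum_{x\in P}x^{-s},\qquad
J(P)=\frac{49}{40}\,\frac{\zeta_P(6)^2}{\zeta_P(4)^3}.
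\]
Scaling $P$ does not change $J(P)$. For $\theta\in\R$ let
\[
B_\eps(\theta)=\{n\in\Z_{>0}:\|n\theta\|<\eps\},\qquad
J_\eps(\theta)=J(B_\eps(\theta)),
\]
where $\|\cdot\|$ is the distance to $\Z$. By Dirichlet's theorem
$B_\eps(\theta)$ is nonempty. The \textbf{quantum modular invariant}
$\jqt(\theta)$ is the closed set of limit points in $\PR$ of $j_\eps(\theta)$
as $\eps\to0$. We put $\jqt(\infty)=\{\infty\}$. For irrational $\theta$, the
subset $\jbest(\theta)$ consists of the limit points along the errors of the
best approximations. These errors are the numbers $|q_k\theta-p_k|$, where
$p_k/q_k$ are the convergents of $\theta$ \cite[Ch.~I]{Ca}.

Define the \textbf{strip}
\[
S_\eps(\theta)=\{(m,n)\in\Z^2\setminus\{0\}:|n\theta-m|<\eps\}.
\]
For a linear form $\ell:\R^2\to\C$ and a set $S\subset\Z^2\setminus\{0\}$, put
\[
\sigma_k(\ell,S)=\sum_{v\in S}\ell(v)^{-k},\qquad
J(\ell,S)=\frac{49}{20}\,\frac{\sigma_6(\ell,S)^2}{\sigma_4(\ell,S)^3}.
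\]
If $\ell$ maps $S$ bijectively onto $P\cup-P$, then $J(\ell,S)=J(P)$. In
particular, writing $\ell_z(m,n)=mz+n$, we have
\begin{equation}\label{atzero}
J_\eps(\theta)=J(\ell_0,S_\eps(\theta))\qquad(\eps\le1/2).
\end{equation}

\begin{lemm}\label{strip}
Suppose $\ell(\theta,1)\ne0$. As $\eps\to0$, uniformly over all nonempty
$S\subset S_\eps(\theta)$, finite or infinite,
\[
J(\ell,S)=J(\ell_0,S)+O(\eps).
\]
\end{lemm}

\begin{proof}
Let $\lambda=\ell(\theta,1)$ and $\eps\le1/2$. On $S$ the coordinate $n$ is
nonzero and determines $m$, and
\[
\ell(m,n)=\lambda n+(m-n\theta)\,\ell(1,0)=\lambda n\,(1+O(\eps)).
\]
For $k=4,6$ the terms $n^{-k}$ are positive and summable. So for small $\eps$
the series $\sigma_k(\ell,S)$ converges absolutely, and
\[
\sigma_k(\ell,S)=\lambda^{-k}\sigma_k(\ell_0,S)\,(1+O(\eps))\ne0 .
\]
Hence $J(\ell,S)=J(\ell_0,S)(1+O(\eps))$. Finally $0<J(\ell_0,S)\le49/20$,
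because $\sum n^{-6}\le(\sum n^{-4})^{3/2}$.
\end{proof}

\begin{theo}\label{modular}
For rational $\theta$, $\jqt(\theta)=\{\infty\}$. Both $\jqt$ and $\jbest$ are
invariant under ${\rm PGL}_2(\Z)$.
\end{theo}

\begin{proof}
If $\theta$ has denominator $q$, then $B_\eps(\theta)=q\Z_{>0}$ for small
$\eps$, and
$J_\eps(\theta)=\frac{49}{40}(\pi^6/945)^2(\pi^4/90)^{-3}=1$.

Let $\theta$ be irrational, and let
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL$ act on
column vectors. The identity
\[
(cm+dn)A(\theta)-(am+bn)=\det A\cdot\frac{n\theta-m}{c\theta+d}
\]
shows that $AS_\eps(\theta)=S_{\eps/|c\theta+d|}(A(\theta))$. By
\eqref{atzero} and Lemma \ref{strip},
\begin{equation}\label{rescale}
J_{\eps/|c\theta+d|}(A(\theta))=J(\ell_0\circ A,S_\eps(\theta))
=J_\eps(\theta)+O(\eps).
\end{equation}
This proves the invariance of $\jqt$.

For $\jbest$, the maps $\theta\mapsto\theta+1$ and $\theta\mapsto-\theta$
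preserve $\|n\theta\|$, so we need only compare $\theta>1$ with $1/\theta$.
The nonzero convergents of $1/\theta$ are the $q_k/p_k$, with errors
$|q_k\theta-p_k|/\theta$. This is the rescaling that occurs in
\eqref{rescale}.
\end{proof}

\section{The Golden Mean: Formula and Bounds}\label{golden}

Let $\varphi=(1+\sqrt5)/2$, and write $x'$ for the Galois conjugate of $x$, so
that $\varphi'=-\varphi^{-1}$. Put
\[
\Omega_\eps=\{x\in\Z[\varphi]:x>0,\ |x'|<\eps\}.
\]
The form $m-n\varphi'$ equals $\sqrt5$ at $(\varphi,1)$, and maps
$S_\eps(\varphi)$ bijectively onto $\Omega_\eps\cup-\Omega_\eps$. Moreover
$\Omega_{\eps/\varphi}=\varphi\,\Omega_\eps$. So by Lemma \ref{strip} the
series defining $J(\Omega_\eps)$ converge for every $\eps$, and
\begin{equation}\label{periodic}
J_\eps(\varphi)=J(\Omega_\eps)+O(\eps),\qquad
J(\Omega_{\eps/\varphi})=J(\Omega_\eps).
\end{equation}

It remains to list $\Omega_1$. Call a finite nonempty set $I\subset\Z$
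\textbf{sparse} if it contains no two consecutive integers, and write
$\varphi_I=\sum_{i\in I}\varphi^i$. The sparse sets of positive integers are
the partitions counted in the first Rogers--Ramanujan identity. The weighted
Rogers--Ramanujan values of \cite{CG} are the sums over sparse sets
\[
G_M=\sum_{\min I\ge1}\varphi_I^{-M},\qquad
H_M=\sum_{\min I\ge3,\ \min I\text{ odd}}(1+\varphi_I)^{-M}.
\]

\begin{lemm}\label{digits}
Each positive $x\in\Z[\varphi]$ equals $\varphi_I$ for exactly one sparse $I$.
It lies in $\Omega_1$ if and only if either $\min I\ge1$, or $\min I=0$ and $I$
has a second smallest element, which is odd. Thus
$\zeta_{\Omega_1}(M)=G_M+H_M$.
\end{lemm}

\begin{proof}
For large $k$, the number $y=\varphi^kx=a+b\varphi$ is large and $y'$ is small.
Then $a=(y/\varphi+\varphi y')/\sqrt5$ and $b=(y-y')/\sqrt5$ are positive, so
$x$ is a sum of powers of $\varphi$. Among such sums with the fewest terms,
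take the one whose nonincreasing list of exponents is lexicographically
greatest; it exists because the exponents are bounded above. The relations
$\varphi^i+\varphi^{i+1}=\varphi^{i+2}$ and
$2\varphi^i=\varphi^{i+1}+\varphi^{i-2}$ rule out consecutive and repeated
exponents. Uniqueness follows by induction from
$\varphi^{\max I}\le\varphi_I<\varphi^{\max I+1}$.

Let $i=\min I$. The ratio $\varphi_I'/(\varphi')^i$ lies strictly between
\[
1-\varphi^{-3}-\varphi^{-5}-\cdots=\varphi^{-1}
\quad\text{and}\quad
1+\varphi^{-2}+\varphi^{-4}+\cdots=\varphi .
\]
So $\varphi_I'$ has sign $(-1)^i$, and
$\varphi^{-i-1}<|\varphi_I'|<\varphi^{-i+1}$. This settles $i\ne0$. If $i=0$,
then $0<\varphi_I'=1+\varphi'_{I\setminus\{0\}}$, which is less than $1$
exactly when $I\setminus\{0\}$ is nonempty with odd minimum.
\end{proof}

\begin{theo}\label{goldenvalue}
The set $\jbest(\varphi)$ consists of the single value $j(\Omega_1)$, where
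\begin{equation}\label{RR}
J(\Omega_1)=\frac{49}{40}\,\frac{(G_6+H_6)^2}{(G_4+H_4)^3}.
\end{equation}
It satisfies $9290<j(\Omega_1)<9770$.
\end{theo}

\begin{proof}
The convergents of $\varphi$ are ratios of consecutive Fibonacci numbers, with
errors $\varphi^{-k}$. So the first assertion follows from \eqref{periodic} and
Lemma \ref{digits}. The elements of $\Omega_1$ up to $\varphi^5$ are
\[
\varphi,\quad\varphi^2,\quad\varphi^3,\quad1+\varphi^3,\quad
\varphi+\varphi^3,\quad\varphi^4,\quad\varphi+\varphi^4,\quad
\varphi^2+\varphi^4,\quad\varphi^5 .
\]
They contribute $0.173309\ldots$ to $\zeta_{\Omega_1}(4)$ and $0.059094\ldots$
to $\zeta_{\Omega_1}(6)$. Distinct $x,y\in\Omega_1$ are more than $1/2$ apart,
since $|x-y||x'-y'|\ge1$. The remaining terms therefore total at most
$2\int_{\varphi^5}^\infty t^{-M}dt$, which is less than $0.000489$ for $M=4$
and $0.000003$ for $M=6$. Thus
\[
0.1733<\zeta_{\Omega_1}(4)<0.1738,\qquad
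0.05909<\zeta_{\Omega_1}(6)<0.05910 .
\]
Hence $0.814<J(\Omega_1)<0.823$, which gives the bounds.
\end{proof}

The bounds obtained in \cite{CG} are $9150$ and $9840$. The extrema in the
next statement were observed numerically in \cite[Appendix]{CG}. The Cantor
property is part of a conjecture of Demangos and Gendron on fundamental units,
recorded in \cite{GLL}.

\begin{coro}
The minimum of $\jqt(\varphi)$ is $j(\Omega_1)$. The maximum is obtained by
replacing $G_M$ with $G_M+1$ in \eqref{RR}. Moreover $\jqt(\varphi)$ is a
Cantor set.
\end{coro}

\begin{proof}
Let $1\in P\subsetneq Q\subset\Omega_\varphi=\varphi^{-1}\Omega_1$, and put
$t=\zeta_{Q\setminus P}(4)>0$. We have $Q\subset[1,\infty)$, $\zeta_P(6)\ge1$
and $\zeta_P(4)<0.1738\,\varphi^4<6/5$. Therefore
\[
J(Q)/J(P)\le(1+t)^2/(1+5t/6)^3<1 .
\]
The conjugates of the positive elements of $\Z[\varphi]$ are dense in $\R$, by
Kronecker's theorem. So on $(1,\varphi]$ the left continuous function
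$\eps\mapsto J(\Omega_\eps)$ is strictly decreasing, with a dense set of jumps.
The closure of its image is thus perfect and contains no interval. Its
endpoints are $J(\Omega_\varphi)=J(\Omega_1)$ and $J(\Omega_1\cup\{1\})<0.86$.
By \eqref{periodic}, this closure is the set of limit points of
$J_\eps(\varphi)$. Finally $J\mapsto j$ is increasing on $(0,1)$.
\end{proof}

\section{Ultrasolenoids and Cone Ultrafilters}\label{ultra}

We recall the spaces of \cite[\S\S7, 9]{CG}.

\medskip
\noindent\emph{Sheaves of Ultrapowers}
\medskip

\noindent Fix a nonprincipal ultrafilter $\omega$ on $\N$; ``almost all
$\alpha$'' refers to $\omega$. The ultrapower $\bast Y$ of a set $Y$ consists
of the sequences $(y_\alpha)$ modulo equality for almost all $\alpha$. If $Y$
has a metric $d$, then $x\simeq y$ means $\lim_\omega d(x_\alpha,y_\alpha)=0$.

Let $\mathcal H$ be the set of \textbf{hyperfinite} subsets of
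$\bast\Z^2\setminus\{0\}$, that is, of ultraproducts $F=[F_\alpha]$ of finite
sets $F_\alpha\subset\Z^2\setminus\{0\}$. An inclusion between ultraproducts
holds if and only if it holds for almost all $\alpha$. The group $\GL$ acts on
$\mathcal H$, and hence on the set ${\sf Ult}(\mathcal H)$ of ultrafilters on
$\mathcal H$.

A \textbf{net} in $\bast Y$ is a family $z=(z_F)_{F\in\mathcal H}$. Its class
modulo $\uu\in{\sf Ult}(\mathcal H)$ is written $z_\uu$. These classes form the
stalk over $\uu$, and $\bdiam\breve Y$ is the disjoint union of the stalks. For
metric $Y$, the \textbf{ultrasheaf topology} on $\bdiam\breve Y$ is generated
by the sets
\[
U(X,z,r)=\big\{w_\uu:\ \{F\in X: d(w_F,z_F)<r_F\}\in\uu\big\},
\]
where $X\subset\mathcal H$, $z$ is a net in $\bast Y$, and $r$ is a net of
positive elements of $\bast\R$.

\begin{lemm}\label{cont}
Let $f_{F,\alpha}:Y\to Y'$ be continuous maps of metric spaces, and let
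$f_F:\bast Y\to\bast Y'$ be the maps they induce. Then
$(z_F)\mapsto(f_F(z_F))$ defines a continuous map
$\bdiam\breve Y\to\bdiam\breve Y'$.
\end{lemm}

\begin{proof}
Suppose $z_\uu$ is sent into $U(X,c,r)$. This means that the set $X'$ of
$F\in X$ with $d(f_F(z_F),c_F)<r_F$ belongs to $\uu$. For $F\in X'$ the
inequality holds in almost every coordinate $\alpha$. By continuity it persists
on a ball of some radius $\delta_{F,\alpha}>0$ about $z_{F,\alpha}$. Set all
other $\delta_{F,\alpha}$ equal to $1$. Then the neighborhood $U(X',z,\delta)$
of $z_\uu$ is sent into $U(X,c,r)$.
\end{proof}

Let $\pm\HP=\C\setminus\R$. A matrix $A\in\GL$ acts on nets in $\bast\PR$ by
the shift, and on nets in $\pm\bast\HP$ diagonally:
\[
(A\odot z)_F=z_{AF},\qquad (A\circledast z)_F=A(z_{A^TF}).
\]
These actions carry the stalk over $\uu$ to the stalks over $A^{-1}\uu$ and
$A^{-T}\uu$ respectively. The quotient spaces are the \textbf{ultrasolenoids}
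$\bdiam\hat\PR$ and $\bdiam\widehat\Mod$. Their \textbf{leaves} are the images
of the stalks. We write $(\mu,\uu)$ for the class over $\uu$ of the constant
net $\mu\in\pm\HP$, so that $A\circledast(\mu,\uu)=(A(\mu),A^{-T}\uu)$.

Since $\PR$ is compact, each $z_\uu\in\bdiam\breve\PR$ is infinitesimally close
to a unique point of $\PR$, its \textbf{standard part}
\[
\std z_\uu=\lim_{F\to\uu}\ \lim_{\alpha\to\omega}z_{F,\alpha}.
\]
Shifts do not change it, so it is defined on $\bdiam\hat\PR$.

\medskip
\noindent\emph{Cones}
\medskip

\noindent For $D\subset\bast\Z^2\setminus\{0\}$, a \textbf{cone ultrafilter}
of $D$ is a $\uu\in{\sf Ult}(\mathcal H)$ that contains
$\{F:E\subset F\subset D\}$ for every hyperfinite $E\subset D$. A family $X$ of
hyperfinite subsets of $D$ is \textbf{cofinal} if each such $E$ lies in a
member of $X$. Every cofinal family belongs to some cone ultrafilter: the
required finite intersection property holds because $\mathcal H$ is closed
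under finite unions.

Let $\Cone^{\rm cl}$ be the set of cone ultrafilters of
$\bast\Z^2\setminus\{0\}$. For $\theta\in\R\cup\{\infty\}$, let $D(\theta)$
consist of the nonzero vectors of $\bast\Z^2$ at infinitesimal distance from
the line through $(\theta,1)$, or through $(1,0)$ if $\theta=\infty$. Thus
\[
AD(\theta)=D(A(\theta)),\qquad
D(\theta)=\bigcap_{\eps>0}\bast S_\eps(\theta)\quad\text{for }\theta\in\R,
\]
the intersection being over real $\eps$. Let $\Cone(\theta)$ be the set of cone
ultrafilters of $D(\theta)$. The $D(\theta)$ are nonempty, and they are
pairwise disjoint because a vector infinitesimally close to two of these lines
is infinitesimal. So the $\Cone(\theta)$ are disjoint too. As in
\cite[\S9]{CG}, let $\Cone(\theta)_0$ consist of those $\uu\in\Cone(\theta)$
that contain the family
\[
\mathsf J(\theta)=\{F\subset D(\theta): j_F(i)\simeq a
\text{ for some }a\in\jqt(\theta)\},
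\]
where $j_F$ is the partial invariant defined in the next section.

The images in $\bdiam\widehat\Mod$ of $\pm\HP\times\Cone^{\rm cl}$ and
$\pm\HP\times\bigsqcup_\theta\Cone(\theta)$ are the subsolenoids
$\bdiam\Mod^{\rm cl}$ and $\bdiam\Mod^{\rm qt}$. The first projects, by
$(\mu,\uu)\mapsto\mu$, onto the moduli space $\GL\backslash{\pm\HP}$ of
elliptic curves. The second projects, by $(\mu,\uu)\mapsto(\mu,\theta)$, onto
the moduli space of Kronecker foliations, which is the space of pairs modulo
$(\mu,\theta)\sim(A(\mu),A^{-T}(\theta))$.

\section{The Universal Invariant and Its Subquotients}\label{univ}

Let $S\subset\Z^2\setminus\{0\}$ be finite and nonempty. The sum
$\sigma_4(\ell_z,S)$ is positive for real irrational $z$, so it is not
identically zero. Hence $J_S(z)=J(\ell_z,S)$ is a rational function, and
$j_S:\PR\to\PR$ is continuous. We put $j_\emptyset=\infty$. Since
$27\cdot140^2/60^3=49/20$, the function $j_S$ is the usual expression
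$12^3g_2^3/(g_2^3-27g_3^2)$ with the Eisenstein series summed over $S$ only.
From $\ell_{A(z)}=(cz+d)^{-1}\ell_z\circ A^T$ we get
\begin{equation}\label{auto}
j_S(A(z))=j_{A^TS}(z).
\end{equation}
For $F\in\mathcal H$, define $j_F$ on $\bast\PR$ by applying $j_{F_\alpha}$ in
the coordinate $\alpha$.

\begin{theo}\label{main}
The map of nets $(z_F)\mapsto(j_F(z_F))$ induces a continuous, leaf preserving
map
\[
\bdiam j:\bdiam\widehat\Mod\longrightarrow\bdiam\hat\PR .
\]
For every $\mu\in\pm\HP$ it has the following properties.
\begin{enumerate}
\item[I.] If $\uu\in\Cone^{\rm cl}$, then
$\std\bdiam j(\mu,\uu)=j^{\rm cl}(\mu)$.
\item[II.] For $\theta\in\R\cup\{\infty\}$ and $A\in\GL$, we have
$A\,\Cone(\theta)_0=\Cone(A(\theta))_0$ and
\[
\{\std\bdiam j(\mu,\uu):\uu\in\Cone(\theta)_0\}=\jqt(\theta).
\]
In particular, every value of $\jqt(\theta)$ is attained on $\Cone(\theta)$.
\end{enumerate}
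\end{theo}

\begin{proof}
The map of nets preserves stalks, and is continuous by Lemma \ref{cont}. By
\eqref{auto},
\[
j_F\big((A\circledast z)_F\big)=j_{A^TF}(z_{A^TF}),
\]
so it carries the diagonal action of $A$ to the shift by $A^T$. It therefore
descends to a continuous, leaf preserving map of the quotients.

\smallskip
I. Let $E_\alpha$ be the set of nonzero integer points of $[-\alpha,\alpha]^2$,
and let $F\supset[E_\alpha]$. The Eisenstein series of weights $4$ and $6$
converge absolutely at $\mu$ and do not both vanish there \cite[Ch.~VII]{Se}.
The sums $\sigma_k(\ell_\mu,F_\alpha)$ tend to them along $\omega$, so
$j_F(\mu)\simeq j^{\rm cl}(\mu)$. The family of these $F$ belongs to $\uu$.

\smallskip
II. Let $\theta$ be real and $F\subset D(\theta)$. For each $\eps>0$ we have
$F_\alpha\subset S_\eps(\theta)$ for almost all $\alpha$. Since
$\ell_\mu(\theta,1)=\theta\mu+1\ne0$, Lemma \ref{strip} gives
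\begin{equation}\label{flat}
j_F(\mu)\simeq j_F(0)\qquad\text{for all }\mu\in\pm\HP .
\end{equation}
This also holds for $\theta=\infty$, where $j_F$ is constant. Hence
$j_{AF}(\mu)=j_F(A^T(\mu))\simeq j_F(\mu)$. Together with Theorem
\ref{modular}, this gives $A\,\mathsf J(\theta)=\mathsf J(A(\theta))$ and so
the first assertion. It also reduces the second assertion for $\theta=\infty$
to the case $\theta=0$. We may thus assume that $\theta$ is real.

If $\uu\in\Cone(\theta)_0$, then by \eqref{flat} the point
$\std\bdiam j(\mu,\uu)$ is a $\uu$-limit of points of the closed set
$\jqt(\theta)$, and so lies in it.

Conversely, let $a=\lim_k j_{\eps_k}(\theta)$, where $1/2\ge\eps_k\to0$. We
claim that
\[
X_a=\{F\subset D(\theta):j_F(0)\simeq a\}
\]
is cofinal. Given a hyperfinite $E\subset D(\theta)$, let $k(\alpha)$ be the
largest $k\le\alpha$ with $E_\alpha\subset S_{\eps_k}(\theta)$. Each fixed $k$
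qualifies for almost all $\alpha$. So $k(\alpha)$ is defined for almost all
$\alpha$ and tends to infinity along $\omega$. By \eqref{atzero}, a large
enough finite set $F_\alpha$ with
$E_\alpha\subset F_\alpha\subset S_{\eps_{k(\alpha)}}(\theta)$ satisfies
\[
d\big(j_{F_\alpha}(0),\,j_{\eps_{k(\alpha)}}(\theta)\big)<1/\alpha .
\]
Then $E\subset[F_\alpha]\in X_a$, which proves the claim. Choose
$\uu\in\Cone(\theta)$ containing $X_a$. By \eqref{flat} we have
$X_a\subset\mathsf J(\theta)$, so that $\uu\in\Cone(\theta)_0$, and
$\std\bdiam j(\mu,\uu)=a$.
\end{proof}

\begin{note}
In \cite{CG} the target is written $\bdiam\hat\C$, but the value $\infty$ has
to be allowed. For $S=\{(1,0),(0,1)\}$ we have
$J_S(it)=\frac{49}{20}(1-t^6)^2/(1+t^4)^3$, which equals $1$ for some
$t\in(0,1)$. Wherever the formula of \cite{CG} is defined, it agrees with ours.
Lemma \ref{cont}, applied to the identity of $\C$, shows that the chordal and
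Euclidean metrics give the same topology on $\bdiam\breve\C$.
\end{note}

\begin{note}
The theorem is also phrased in \cite{CG} in terms of the ultratransversal
$\bdiam\hat\jmath(\mu)$. This is the section $\uu\mapsto(j_F(\mu))_\uu$, taken
modulo shifts. It is $\GL$-invariant by \eqref{auto}, and
$\bdiam j(\mu,\uu)=\bdiam\hat\jmath(\mu)(\uu)$ by construction. So I and II
give that formulation as well.
\end{note}

\end{document}
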